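\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Entropy Cost of Resolving\\ a Paradox of de Sitter Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-point functions in the maximally mixed state of a de Sitter static patch
are real, while semiclassical ones are not. Conditioning on a clock is known
to remove the discrepancy in the limit of an infinitely heavy clock. I
determine what is required of an arbitrary observer in an arbitrary
finite-dimensional theory. To reproduce the correlators of a free field with
up to $2n$ insertions and frequencies up to $\Lambda$, the observer must lower
the entropy of the static patch by at least $(n-1)\beta\Lambda$, where $\beta$
is the inverse Gibbons--Hawking temperature. Explicit models attain this
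value. If errors of size $\epsilon$ are tolerated, the minimum is
$(n-1)\min\{\beta\Lambda,\log(1/\epsilon)\}$ up to a constant depending only
on $n$. The lower bounds follow from a dimension-independent trace inequality
and also hold for interacting fields that cluster in time. Fixing the
direction of time supplies at most one bit of the cost.
\end{abstract}

\tableofcontents

\section{Principles}

This note asks how large an observer has to be for static patch holography to
agree with semiclassical physics. The assumptions are those of Susskind
\cite{paradox}. Since the answer will be a number, I state them in
quantitative form.

\begin{enumerate}
\item The static patch has a Hilbert space of finite dimension $e^S$. A bulk
field at a fixed position, for instance on the stretched horizon, is
represented by Hermitian operators $A(t)$. Correlators are expectation values
of products of these operators. The label $t$ may be Hamiltonian time, or it
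may be the reading of a clock to which $A$ has been dressed in any way.

\item Empty de Sitter space is maximally mixed. Its expectation values are
given by the trace $\Tr$, normalized throughout so that $\Tr 1=1$.

\item An observer is a fluctuation of this system. Conditioning on its
presence gives a density matrix $\rho\ge0$ with $\Tr\rho=1$ and
$\la O\ra=\Tr\rho O$. The entropy of this state falls short of $S$ by
\begin{equation}
\Delta=\Tr\rho\log\rho .
\end{equation}
If the observer is specified by a projector $\Pi$, then $\rho=\Pi/\Tr\Pi$ and
$e^{-\Delta}$ is the probability of the fluctuation. Nothing else is assumed
about $\rho$. It need not be stationary.

\item As $S\to\infty$, correlators at fixed times should approach those of a
quantum field $\phi$ in a fixed de Sitter background. Unless stated otherwise
$\phi$ is a free boson, smeared in time so that its variance is finite. Its
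correlators follow by Wick's theorem from
\begin{equation}
G(t)=\la\phi(t)\phi(0)\ra_{\rm sc}=\int d\omega\,W(\omega)e^{-i\omega t},
\qquad W(-\omega)=e^{-\beta\omega}W(\omega),
\label{kms}
\end{equation}
with $W\ge0$ integrable. The upper end of the support of $W$ is called
$\Lambda$. It depends on the smearing and may be infinite.
\end{enumerate}

To measure how well the last principle is met, define a \emph{wave packet} to
be a finite sum $b=\sum_i c_i\phi(t_i)$ with complex coefficients. Its
holographic counterpart is $B=\sum_i c_iA(t_i)$. Call $b$ \emph{normalized} if
$\la b^\dagger b\ra_{\rm sc}\le1$ and $\la bb^\dagger\ra_{\rm sc}\le1$. A
sequence of holographic theories with observers is
\emph{$\epsilon$-accurate to order $2n$} if
\begin{equation}
\limsup_{S\to\infty}\,
\bigl|\la B_1\cdots B_l\ra-\la b_1\cdots b_l\ra_{\rm sc}\bigr|\le\epsilon
\label{accuracy}
\end{equation}
for all $l\le2n$ and all normalized wave packets $b_1,\dots,b_l$. For
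$\epsilon=0$ this just says that the correlators converge.

The \emph{cost} of the sequence is $\liminf\Delta$. Let
$\Delta_{\min}(n,\epsilon)$ be the infimum of the cost over all sequences
obeying \eqref{accuracy}. The goal is to compute it.

\section{The Paradox with an Observer Present}
\label{sec:paradox}

The paradox of \cite{paradox} is the case $\Delta=0$. The trace of
$[A(t),A(0)]$ vanishes, so the holographic two-point function is real, whereas
\eqref{kms} is not. In frequency space the real and imaginary parts are
described by
\begin{equation}
{\cal R}(\omega)=\tfrac12\bigl[W(\omega)+W(-\omega)\bigr],\qquad
{\cal I}(\omega)=\tfrac12\bigl[W(\omega)-W(-\omega)\bigr].
\end{equation}
The trace gives ${\cal I}=0$. The semiclassical theory gives
${\cal I}/{\cal R}=\tanh(\beta\omega/2)$.

Susskind's resolution was to include an observer, following Chandrasekaran,
Longo, Penington and Witten (CLPW) \cite{clpw}, and to fix the time-reversal
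gauge symmetry by choosing a forward-going clock. He later recast this as
spontaneous symmetry breaking, with the expectation that dressed correlators
are semiclassical and obey cluster decomposition \cite{ssb}. The strongest
result I know of is due to Han and Hu \cite{hanhu}. They proved that dressed
correlators of every order in the CLPW algebra tend to their semiclassical
values as the clock becomes infinitely heavy. These works show that certain
observers suffice. Here I derive a condition that every observer must meet,
and in Section \ref{sec:resolution} I show that it cannot be improved.

\subsection*{A trace inequality}

Take any operators $B_1,\dots,B_K$ and define
\begin{equation}
X=\frac1K\sum_jB_jB_j^\dagger,\qquad
Y=\frac1K\sum_jB_j^\dagger B_j,\qquad
\Phi(Z)=\frac1K\sum_jB_jZB_j^\dagger .
\end{equation}
If the $B_j$ create quanta in different wave packets, then
$\rho_i=\Phi^i(\rho)$ is the unnormalized state after $i$ emissions. Let
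$n\ge2$, and let $x$ and $v$ be numbers such that
\begin{equation}
\begin{aligned}
\Tr\rho_iX&\le x &&\text{for } 1\le i\le n-1,\\
\Tr\rho_i(Y-1)^2&\le v &&\text{for } 0\le i\le n-2.
\end{aligned}
\label{xv}
\end{equation}
The left sides are linear combinations of correlators in $\rho$ with at most
$2n$ insertions. In the Appendix I prove that
\begin{equation}
\boxed{\ \exp\Bigl(-\frac{\Delta}{2(n-1)}\Bigr)\ \le\
\sqrt x+\frac n2\sqrt v\ .\ }
\label{main}
\end{equation}
This holds at finite $S$. It involves neither the dimension of the Hilbert
space nor the norms of the operators.

The meaning of \eqref{main} is that when $Y\approx1$, each emission raises the
entropy by at least $\log(1/x)$. The entropy cannot exceed $S$, so it must
have started far enough below $S$ to leave room for $n-1$ emissions.

The inequality also counts states. The conditions \eqref{xv} are linear in
$\rho$, so if they hold for each of $\cal N$ orthogonal pure states, they hold
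for the uniform mixture. Hence
${\cal N}\le e^S(\sqrt x+\frac n2\sqrt v)^{2(n-1)}$. This limits all observers
satisfying \eqref{xv} taken together, however they are built.

\subsection*{Cluster decomposition}

Consider any family of correlators, Gaussian or not, that is invariant under
time translation and \emph{clusters to order $2n$}. By this I mean the
following. Divide the insertions of a correlator with at most $2n$ points into
groups, and translate group $j$ by $jT$. Then as $T\to\infty$ the correlator
tends to the product of the correlators of the groups, each in its original
order. The free field clusters to all orders, by Wick's theorem and the
Riemann--Lebesgue lemma.

Pick a wave packet with $\la b^\dagger b\ra=1$, put $r=\la bb^\dagger\ra$, and
let $b_j$ be its translate by $jT$. Evaluated with these correlators, the
first quantity in \eqref{xv} is
\begin{equation}
\frac1{K^{i+1}}\sum_{j_1,\dots,j_i,\,j}
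\la b_{j_1}^\dagger\cdots b_{j_i}^\dagger\;b_jb_j^\dagger\;
b_{j_i}\cdots b_{j_1}\ra .
\label{nested}
\end{equation}
As $T\to\infty$, each term with distinct indices tends to $r$. The other terms
are a fraction $O(1/K)$ of the total, and their limits belong to a finite list
of numbers that does not depend on $K$. So \eqref{nested} tends to $r+O(1/K)$.
In the same way the expressions for $\Tr\rho_i$, $\Tr\rho_iY$ and
$\Tr\rho_iY^2$ each tend to $1+O(1/K)$. Taking $T\to\infty$ and then
$K\to\infty$ therefore gives
\begin{equation}
x\to r,\qquad v\to0 .
\label{limits}
\end{equation}

Now suppose that the holographic correlators with at most $2n$ points converge
to such a family, at cost $\Delta$. For fixed $K$ and $T$, only finitely many
correlators at finitely many times enter \eqref{xv}. We can thus take
$S\to\infty$ in \eqref{main} first, and use \eqref{limits} afterwards.
Recurrences at finite $S$ play no role. The result, for every wave packet, is
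\begin{equation}
\la bb^\dagger\ra\ \ge\ e^{-\Delta/(n-1)}\,\la b^\dagger b\ra .
\label{ratio}
\end{equation}

Let the limiting two-point function have an integrable spectral density $W$,
not necessarily thermal. With $f(\omega)=\sum_ic_ie^{i\omega t_i}$,
\begin{equation}
\la b^\dagger b\ra=\int d\omega\,|f(\omega)|^2W(\omega),\qquad
\la bb^\dagger\ra=\int d\omega\,|f(\omega)|^2W(-\omega).
\label{packets}
\end{equation}
Such functions $f$ are dense in $L^2({\cal R}\,d\omega)$, because a finite
measure is determined by its Fourier transform. Hence \eqref{ratio} implies
$W(-\omega)\ge e^{-\Delta/(n-1)}W(\omega)$ for almost every $\omega$ of either
sign. Equivalently,
\begin{equation}
\boxed{\ |{\cal I}(\omega)|\ \le\
\tanh\Bigl(\frac{\Delta}{2(n-1)}\Bigr)\,{\cal R}(\omega)\ .\ }
\label{tanh}
\end{equation}

At $\Delta=0$ this is the original paradox. For $\Delta>0$, comparison with
the semiclassical value $\tanh(\beta\omega/2)$ shows that the paradox is still
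present at every frequency with $(n-1)\beta\omega>\Delta$. Therefore
\begin{equation}
\Delta_{\min}(n,0)\ \ge\ (n-1)\beta\Lambda .
\label{lower}
\end{equation}

Two special cases are worth stating. If the spectrum is unbounded, no observer
of finite cost reproduces the two- and four-point functions exactly. And if
the cost is finite and the correlators cluster to all orders, then taking
$n\to\infty$ in \eqref{tanh} gives ${\cal I}=0$, just as if there were no
observer. This last statement is a relative of the classic results that
clustering thermal states lead to algebras of type III \cite{type3}.

\section{T-reversal Is Worth One Bit}

How much of the required entropy can come from choosing a direction of time?
Write a time-reversal invariant state as $\rho=\frac12(\rho_f+\rho_b)$, where
the forward and backward branches are exchanged by the symmetry. The two
branches have equal entropy, and mixing two states adds at most $\log 2$ to
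their average entropy. So
\begin{equation}
\Delta(\rho_f)\le\Delta(\rho)+\log2 .
\end{equation}
All but one bit of \eqref{lower} must have been paid before the branch is
chosen.

For example, suppose the maximally mixed state itself splits into two
time-reversed phases. Each has $\Delta\le\log2$. If a phase clusters to order
four, \eqref{tanh} gives $|{\cal I}|\le{\cal R}/3$, and if it clusters to all
orders then ${\cal I}=0$. Symmetry breaking alone therefore does not resolve
the paradox. The expectation of \cite{ssb} can hold at all orders only if the
entropy deficit of the clock diverges as $S\to\infty$.

Han and Hu showed that symmetry breaking is also unnecessary \cite{hanhu}. A
short way to see why is to let $\Theta$ be antiunitary with
$\Theta A(t)\Theta^{-1}=A(-t)$. If $\rho$ has a stationary two-point function
$G$, then
\begin{equation}
\Tr\bigl[\Theta\rho\Theta^{-1}A(t)A(0)\bigr]
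=\bigl(\Tr\rho A(-t)A(0)\bigr)^*=G(-t)^*=G(t).
\end{equation}
For operators transforming this way the two branches have the same imaginary
part, and averaging does not cancel it. The commutator $[A(-t),A(t)]$ is odd
under $\Theta$, but the Hermitian observable $i[A(-t),A(t)]$ is even.

\section{Resolution at Minimum Cost}
\label{sec:resolution}

I now construct observers that saturate the bounds. Two ingredients are
borrowed. One is the origin of Boltzmann factors in the shrinking of the
horizon \cite{bfm,fluct}. The other is the dressing of fields to a clock whose
energy is bounded below \cite{clpw}. Two more are needed to reach the optimum:
a cap on what the clock pays for each quantum, and a special treatment of its
lowest levels.

Fix the cap $0<\kappa<\infty$. For $\omega>0$ put
$\theta(\omega)=\min\{\beta\omega,\kappa\}$ and define
\begin{equation}
W_\kappa(\omega)=\frac{1-e^{-\beta\omega}}{1-e^{-\theta(\omega)}}\,W(\omega),
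\qquad
W_\kappa(-\omega)=e^{-\theta(\omega)}\,W_\kappa(\omega).
\label{capped}
\end{equation}
This has the same commutator as $W$, and it equals $W$ if
$\kappa=\beta\Lambda$. I will reproduce the Gaussian correlators of $W_\kappa$
to order $2n$ at cost $(n-1)\kappa$.

\subsection*{The field}

Choose an integer $J$ and let $\delta=\kappa/J$. Introduce oscillators $a_j$,
$j=1,\dots,J^2$, with
\begin{equation}
\omega_j=\frac{j\delta}{\beta},\qquad \nu_j=\min\{j,J\},\qquad
g_j^2=(1-e^{-\delta\nu_j})\int_{\omega_{j-1}}^{\omega_j}d\omega\,W_\kappa ,
\end{equation}
where $\omega_0=0$. Give the occupation numbers $s=(s_j)$ a probability
proportional to $e^{-\delta\nu(s)}$, where $\nu(s)=\sum_j\nu_js_j$. The field
$\sum_jg_j(a_je^{-i\omega_jt}+a_j^\dagger e^{i\omega_jt})$ is then Gaussian,
with two-point function
\begin{equation}
\sum_j\bigl(e^{-i\omega_jt}+e^{-\delta\nu_j}e^{i\omega_jt}\bigr)
\int_{\omega_{j-1}}^{\omega_j}d\omega\,W_\kappa .
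\end{equation}
By dominated convergence this tends to
$\int d\omega\,W_\kappa e^{-i\omega t}$ as $J\to\infty$. Higher correlators
converge by Wick's theorem.

Truncate each oscillator to $s_j\le L$. The probabilities decay geometrically
and the matrix elements grow polynomially. So at fixed $J$ the effect of the
truncation on any correlator vanishes as $L\to\infty$, uniformly in the times.

\subsection*{The clock and the horizon}

Choose three more integers $M,Q,D$. The holographic Hilbert space has an
orthonormal basis $|s,c,q,h\ra$, where
\begin{itemize}
\item $c=1,\dots,M$ is an internal label of the clock;
\item $q$ is the integer level of the clock, with $0\le q\le Q$ if $c\ne1$,
and $-J\le q\le Q$ if $c=1$;
\item $h=1,\dots,\lceil De^{-\delta(q+\nu(s))}\rceil$ labels horizon states.
\end{itemize}
Creating a quantum lowers the clock:
\begin{equation}
\hat a_j^\dagger|s,c,q,h\ra=w\,\sqrt{s_j+1}\;|s+e_j,\,c,\,q-\nu_j,\,h\ra .
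\end{equation}
Here $e_j$ adds one quantum to oscillator $j$. The factor $w$ is $\sqrt M$ if
$q\ge0>q-\nu_j$ and is $1$ otherwise. The right side is zero if its labels are
out of range. Since $q+\nu(s)$ is conserved, the range of $h$ is the same on
both sides. Set
\begin{equation}
H=\sum_j\omega_js_j,\qquad A=\sum_jg_j(\hat a_j+\hat a_j^\dagger),\qquad
A(t)=e^{iHt}Ae^{-iHt}.
\end{equation}
The observer is the projector $\Pi$ onto $q\ge(n-1)J$.

As $D\to\infty$, the maximally mixed state gives each allowed triple $(s,c,q)$
a probability proportional to $e^{-\delta q}e^{-\delta\nu(s)}$. After
conditioning on $\Pi$ the three labels are independent, $c$ is uniform, and
$s$ has the distribution chosen above. Summing the geometric series in $q$ and
letting $Q\to\infty$,
\begin{equation}
\Delta=-\log\Tr\Pi\ \to\ (n-1)\kappa+\log\Bigl(1+\frac{e^\kappa-1}{M}\Bigr).
\label{cost}
\end{equation}

\subsection*{The correlators}

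A correlator with $l\le2n$ insertions is a sum over closed paths of $l$ steps
in the basis above. The change in $q$ is fixed by the change in $s$, so these
are the same paths that contribute for the undressed oscillators. Their
weights can differ only if they meet an end of the range of $q$.

A path that would exceed $Q$ must start at $q>Q-nJ$. The probability of this
vanishes as $Q\to\infty$, while the matrix elements stay bounded.

At the lower end, a path starts and finishes at $q\ge(n-1)J$, and each step
changes $q$ by at most $J$. After $i$ steps, therefore,
\begin{equation}
q\ \ge\ \bigl(n-1-\min\{i,\,l-i\}\bigr)J .
\end{equation}
So $q$ can be negative only if $l=2n$ and $i=n$, and even then $q\ge-J$. A
path that stays at $q\ge0$ has its undressed weight for every $c$. A path that
becomes negative crosses zero once in each direction. It has $M$ times its
undressed weight for $c=1$, and it is absent for the other $M-1$ values of
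$c$. The average over $c$ restores the undressed weight exactly.

Thus in the limit $D\to\infty$, $Q\to\infty$, all correlators up to order $2n$
equal those of the truncated oscillators. The convergence is uniform in the
times, which enter only through phases. For each $J$, choose $M=J$ and then
$L$, $Q$, $D$ successively large enough. This gives a sequence of finite
systems with $S\to\infty$ that reproduces the correlators of $W_\kappa$ to
order $2n$. By \eqref{cost} its cost is $(n-1)\kappa$.

For $\beta\omega>\kappa$ these correlators have
${\cal I}=\tanh(\kappa/2)\,{\cal R}$, so \eqref{tanh} is saturated. Taking
$\kappa=\beta\Lambda$ and combining with \eqref{lower} gives, for $n\ge2$,
\begin{equation}
\boxed{\ \Delta_{\min}(n,0)=(n-1)\beta\Lambda\ .\ }
\label{exact}
\end{equation}
For $\Lambda=\infty$ this is already contained in \eqref{lower}.

The matrices $H$, $A$ and $\Pi$ are real, and $\Pi$ commutes with $H$. The
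optimal observer is therefore stationary and time-reversal invariant, with
$\Theta$ given by complex conjugation. Further free fields with the same
$\Lambda$ only add oscillators, so one clock serves them all at the same cost.

The large matrix element $\sqrt M$ is used only to save the last quantum. For
$M=1$ the clock is an ordinary one, and \eqref{cost} gives $n\beta\Lambda$.
The construction also works for $n=1$, where it yields the correct two-point
function with $\Delta\to0$. The two-point paradox by itself therefore puts no
positive lower bound on the size of an observer. That bound first appears with
the four-point function.

\section{The Cost of a Quantum Reference Frame}

A physical reference frame need only work to finite accuracy. Let $n\ge2$ and
$0<\epsilon\le1$.

For the lower bound, take $0<\omega_*<\Lambda$ and let $f$ in \eqref{packets}
approximate a multiple of the indicator function of $\omega>\omega_*$. Letting
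$\omega_*\to\Lambda$ gives normalized wave packets with
$\la b^\dagger b\ra_{\rm sc}=1$ and $r$ arbitrarily close to
$e^{-\beta\Lambda}$. Each of $\Tr\rho_iX$, $\Tr\rho_i$, $\Tr\rho_iY$ and
$\Tr\rho_iY^2$ is an average of correlators of normalized wave packets. By
\eqref{accuracy}, each is asymptotically within $\epsilon$ of its
semiclassical value. So \eqref{limits} is replaced by $x\to r+\epsilon$ and
$v\to4\epsilon$, and \eqref{main} gives
\begin{equation}
\Delta_{\min}(n,\epsilon)\ \ge\
-2(n-1)\log\Bigl(\sqrt{e^{-\beta\Lambda}+\epsilon}+n\sqrt\epsilon\Bigr).
\label{lowereps}
\end{equation}

For the upper bound, use the capped clock. By \eqref{capped} the difference
$W_\kappa-W$ is even in $\omega$ and obeys
\begin{equation}
0\le W_\kappa(\omega)-W(\omega)\le\frac{W(\omega)+W(-\omega)}{e^\kappa-1}.
\end{equation}
A Wick contraction of two normalized wave packets has magnitude at most $1$.
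By \eqref{packets} and the Cauchy--Schwarz inequality, replacing $W$ by
$W_\kappa$ changes it by at most $u=2/(e^\kappa-1)$. If $u\le1$, a correlator
with at most $2n$ insertions changes by at most
\begin{equation}
(2n-1)!!\,\bigl[(1+u)^n-1\bigr]\le\frac{C_n}{e^\kappa-1},
\qquad C_n=2^{n+1}(2n-1)!!\,.
\end{equation}
The choice $\kappa=\log(1+C_n/\epsilon)$ has $u\le1$ and makes the right side
equal to $\epsilon$. Using either this clock or the exact one,
\begin{equation}
\Delta_{\min}(n,\epsilon)\ \le\
(n-1)\min\bigl\{\beta\Lambda,\ \log(1+C_n/\epsilon)\bigr\}.
\label{uppereps}
\end{equation}

Together, \eqref{lowereps} and \eqref{uppereps} give
\begin{equation}
\boxed{\ \Delta_{\min}(n,\epsilon)=
(n-1)\Bigl[\min\Bigl\{\beta\Lambda,\ \log\frac1\epsilon\Bigr\}+\gamma\Bigr],\ }
\label{final}
\end{equation}
where $-2\log(n+\sqrt2)\le\gamma\le\log(1+C_n)$ for all $\beta$, $W$ and
$\epsilon$.

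The first branch of \eqref{final} has a simple bulk meaning. A small mass $m$
at the center of the static patch lowers the horizon entropy by $\beta m$
\cite{clpw,bfm}. With this identification the bound reads $m\ge(n-1)\Lambda$:
the observer must be able to pay for the quanta it emits. In the CLPW model a
restriction of this kind is built in through the Hamiltonian constraint. The
derivation in Section \ref{sec:paradox} used no constraint, no Einstein
equation and no model of a clock, so no other choice of reference frame can
evade it.

The second branch says that for an unbounded spectrum and large $\Delta$, the
best possible error in $2n$-point functions is of order $e^{-\Delta/(n-1)}$,
however large $S$ may be. A clock that must supply the full energy of each
quantum does not achieve this uniformly in frequency, since it cannot emit
quanta above its own energy. Errors exponentially small in an observer's
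entropy also occur in the closed-universe proposal of Harlow, Usatyuk and Zhao
\cite{huz}. The entropy there is the observer's own, rather than the deficit
of the static patch.

The scope of the two halves of the argument is different. The lower bounds
\eqref{lower} and \eqref{lowereps} use only time-translation invariance,
clustering and the thermal relation in \eqref{kms}. They apply to interacting
fields with these properties, and to any proposed finite-dimensional dual. The
matching upper bounds have been shown for free fields, in models designed for
the purpose. They do not show that a given dynamical model, such as
double-scaled SYK, contains an optimal observer. They also concern only the
fixed-background limit, and do not address the obstructions to static patch
holography found in gravitational shock-wave corrections \cite{shocks,anti}.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

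This appendix proves \eqref{main}. The closest precedent is the entropy-gain
bound for quantum channels, which says that a channel $\Phi$ raises the
entropy by at least $-\log\|\Phi(1)\|$ \cite{holevo,bdw}. It cannot be applied
here, because our $\Phi$ does not preserve the trace and correlators in $\rho$
do not control the norm of $X=\Phi(1)$. Both difficulties are avoided by using
R\'enyi entropies whose index changes with each emission.

The one nonelementary input is Lieb's concavity theorem \cite{lieb}: for
$0<\alpha<1$, the function $F(U,V)=\Tr U^\alpha V^{1-\alpha}$ is jointly
concave on pairs of positive semidefinite matrices. Since $F$ is homogeneous of
degree one, it follows that
\begin{equation}
F\Bigl(\sum_aU_a,\sum_aV_a\Bigr)\ge\sum_aF(U_a,V_a).
\label{super}
\end{equation}

Let $d$ be the dimension of the Hilbert space. For an integer $k\ge1$ and any
$\sigma\ge0$, not necessarily normalized, define
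\begin{equation}
N_k(\sigma)=\bigl(\Tr\sigma^{k/(k+1)}\bigr)^{(k+1)/(2k)} .
\end{equation}
I will show that
\begin{equation}
kN_k(\sigma)\le k\sqrt{\Tr\sigma(Y-1)^2}+\sqrt{\Tr\Phi(\sigma)X}
+(k-1)N_{k-1}\bigl(\Phi(\sigma)\bigr),
\label{step}
\end{equation}
where the last term is absent for $k=1$. Put $\alpha=k/(k+1)$ and $p=2\alpha$,
so that $1\le p<2$. Write $\sigma=\sum_a\lambda_aP_a$ with
$P_a=|a\ra\la a|$ running over an orthonormal eigenbasis, and let
$y_a=\la a|Y|a\ra\ge0$.

\medskip\noindent\emph{Step 1.}
Use the norm $\|z\|_p=(d^{-1}\sum_a|z_a|^p)^{1/p}$, which is nondecreasing in
$p$. We have $N_k(\sigma)=\|\sqrt\lambda\|_p$. Also $|1-y^{1/p}|\le|1-y|$ for
$y\ge0$. The triangle inequality gives
\[
N_k(\sigma)\le\|y^{1/p}\sqrt\lambda\|_p+\|(1-y)\sqrt\lambda\|_2 .
\]
Since $(1-y_a)^2\le\la a|(1-Y)^2|a\ra$, this implies
\begin{equation}
N_k(\sigma)\le(\Tr Y\sigma^\alpha)^{1/p}+\sqrt{\Tr\sigma(Y-1)^2}.
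\label{s1}
\end{equation}

\medskip\noindent\emph{Step 2.}
Apply \eqref{super} with $U_a=\lambda_a\Phi(P_a)$ and $V_a=\Phi(P_a)$. These
sum to $\Phi(\sigma)$ and $X$. Cyclicity of the trace gives
$\Tr\Phi(P_a)=\Tr YP_a$, so
\begin{equation}
\Tr\Phi(\sigma)^\alpha X^{1-\alpha}\ \ge\
\sum_a\lambda_a^\alpha\Tr\Phi(P_a)=\Tr Y\sigma^\alpha .
\label{s2}
\end{equation}

\medskip\noindent\emph{Step 3.}
Let $\Phi(\sigma)$ have eigenvalues $\mu_a$ and eigenvectors $|\psi_a\ra$, and
let $X$ have eigenvalues $\xi_b$ and eigenvectors $|\chi_b\ra$. The numbers
$|\la\psi_a|\chi_b\ra|^2/d$ form a probability distribution on pairs $(a,b)$.
The left side of \eqref{s2} is the average, in this distribution, of
\[
\mu^\alpha\xi^{1-\alpha}
=(\mu\xi)^{1/(k+1)}\bigl(\mu^{(k-1)/k}\bigr)^{k/(k+1)} .
\]
By the ordinary H\"older inequality it is at most
\[
\bigl(\Tr\Phi(\sigma)X\bigr)^{1/(k+1)}
\bigl(\Tr\Phi(\sigma)^{(k-1)/k}\bigr)^{k/(k+1)},
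\]
with the second factor equal to $1$ when $k=1$. Raise this to the power
$1/p=(k+1)/(2k)$ and use the weighted inequality of arithmetic and geometric
means:
\begin{align}
(\Tr Y\sigma^\alpha)^{1/p}
&\le\Bigl(\sqrt{\Tr\Phi(\sigma)X}\Bigr)^{1/k}
N_{k-1}\bigl(\Phi(\sigma)\bigr)^{(k-1)/k}\nonumber\\
&\le\frac1k\sqrt{\Tr\Phi(\sigma)X}
+\frac{k-1}{k}\,N_{k-1}\bigl(\Phi(\sigma)\bigr).
\end{align}
Together with \eqref{s1} this proves \eqref{step}.

\medskip\noindent\emph{Step 4.}
Apply \eqref{step} with $\sigma=\rho_{n-1-k}$ for $k=1,\dots,n-1$, and add the
results. The terms containing $N_k$ telescope. Using \eqref{xv},
\begin{equation}
(n-1)N_{n-1}(\rho)\le\frac{n(n-1)}2\sqrt v+(n-1)\sqrt x .
\label{s4}
\end{equation}
Finally, since $\Tr\rho=1$, Jensen's inequality on the support of $\rho$ gives
\[
\Tr\rho^{(n-1)/n}=\Tr\bigl(\rho\,e^{-(\log\rho)/n}\bigr)\ge e^{-\Delta/n}.
\]
Thus $N_{n-1}(\rho)\ge e^{-\Delta/(2(n-1))}$. Inserting this in \eqref{s4} and
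dividing by $n-1$ gives \eqref{main}.

\end{document}
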